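# Boundary sine-Gordon model: the full spectrum from classical boundary states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the whole spectrum of boundary states of the sine-Gordon model semiclassically, for generic values of both integrable boundary parameters. We first find all classical solutions that stay localized at the boundary. They fill two families of invariant tori, of every dimension, and we compute their action variables exactly. One-loop quantization of the stable family gives precisely the states of the boundary bootstrap, with their interlacing rule and with their energies through order $\beta^0$. The tori of the other family decay by emitting a soliton, and give a tower of resonances on every excited boundary.

## 1 Introduction

We study the sine-Gordon field on the half line $x\le0$, with

$$\mathcal L=\frac12(\partial\Phi)^2+\frac{m^2}{\beta^2}(\cos\beta\Phi-1),\qquad V_B=-M_0\cos\frac\beta2\big(\Phi(0)-\varphi_0\big).\tag{1}$$

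This boundary potential preserves integrability [1, 2]. We put $m=1$ and $\alpha=\beta\varphi_0/2$, and work in the interior of the fundamental domain, $0<M_0<\infty$, $0<\alpha<\pi/2$.

The ground state reflection factors are due to Ghoshal and Zamolodchikov [2, 3]. After partial results by Skorik and Saleur [4], Mattsson and Dorey closed the bootstrap for the Dirichlet condition [5]. Bajnok, Palla, Takács and Tóth extended this to the Neumann and the general case [6, 7]. The boundary states carry arbitrarily long strings of integers, subject to an interlacing rule. Their derivation assumes that a pole without a Coleman–Thun explanation is a bound state. Low lying levels were checked by truncated conformal space methods [8], and for Dirichlet conditions the states were also studied through a nonlinear integral equation [9].

Much less has been obtained from (1) semiclassically. Boundary breathers with a single frequency were treated in [10, 6], and for sinh-Gordon theory in [11]. Kormos and Palla quantized the two lowest static solutions [12]. Bajnok, Palla and Takács matched one unstable static solution at $\alpha=0$ with one resonance pole, at leading order [13]. To our knowledge neither the general state nor the interlacing rule has been derived in this way. Here we derive both, together with the resonances built on every state.

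Our tools are the inverse scattering method [14], its half-line version [1, 15] and squared eigenfunctions [16]. Boundary-bound multisolitons and half-line action-angle variables have been studied for the nonlinear Schrödinger equation [17]. The new ingredients are the classification of the localized solutions and a recursion that fixes their actions and Maslov indices.

Section 2 recalls the bootstrap predictions, which are used only for comparison. Sections 3 and 4 determine the classical boundary states and their actions. Section 5 quantizes the stable ones, Section 6 treats the unstable ones, and Section 7 concludes. The classical statements are proved. The quantum statements are one-loop calculations with the standard semiclassical rule, and we claim no rigorous error bounds for them.

## 2 Bootstrap spectrum of the boundary theory

Let $\lambda=8\pi/\beta^2-1$ and let $M$ be the soliton mass. The reflection factors contain two parameters, $\eta$ and $\Theta$. With $\bar\eta=\pi(\lambda+1)-\eta$, attach to integers $n_j\ge0$ the angles

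$$\nu_j=\frac{\eta}{\lambda}-\frac{(2n_j+1)\pi}{2\lambda}\quad(j\text{ odd}),\qquad \nu_j=\frac{\bar\eta}{\lambda}-\frac{(2n_j+1)\pi}{2\lambda}\quad(j\text{ even}).\tag{2}$$

According to [5, 7], and leaving aside states exactly at threshold, the states $|n_1,\dots,n_k\rangle$ and their energies are given by

$$\nu_1>\nu_2>\dots>\nu_k>0,\qquad E-E_0=M\sum_j\cos\nu_j .\tag{3}$$

On such a state the ground state reflection factor of the first breather is multiplied by

$$\prod_jS^1(\theta+i\nu_j)S^1(\theta-i\nu_j),\qquad S^1(\theta)=\frac{\sinh\theta+i\cos\frac{\pi}{2\lambda}}{\sinh\theta-i\cos\frac\pi{2\lambda}} .\tag{4}$$

For odd $k$ the soliton reflection matrix has $\eta\leftrightarrow\bar\eta$, with soliton and antisoliton exchanged. Its $\Theta$-dependent scalar factor is the same on all states, and has the resonance poles [13]

$$\theta_N=\frac\Theta\lambda-i\frac{(2N+1)\pi}{2\lambda},\qquad N=0,1,\dots\tag{5}$$

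The semiclassical relation to the parameters of (1) is $\eta=(\lambda+1)\eta_{cl}$, $\Theta=(\lambda+1)\Theta_{cl}$, where [12]

$$a\equiv\frac{M_0\beta^2}4\cos\alpha=\cos\eta_{cl}\cosh\Theta_{cl},\qquad b\equiv\frac{M_0\beta^2}4\sin\alpha=\sin\eta_{cl}\sinh\Theta_{cl}.\tag{6}$$

In our domain $0<\eta_{cl}<\pi/2$ and $\Theta_{cl}>0$.

## 3 Classical boundary states

Write $u=\beta\Phi$, $C=\cos\frac u2$ and $S=\sin\frac u2$. The equations of motion are

$$u_{tt}-u_{xx}+\sin u=0,\qquad (u_x+2aS-2bC)|_{x=0}=0,\tag{7}$$

and the energy is $H/\beta^2$, with

$$H=\int_{-\infty}^0\Big(\tfrac12u_t^2+\tfrac12u_x^2+1-\cos u\Big)dx-4(aC+bS)|_{x=0}.\tag{8}$$

Modulo $4\pi$ there are two sectors, $u(-\infty)=0$ and $2\pi$. The map $u\to2\pi-u$ exchanges them and reverses the sign of $a$. We therefore take $u(-\infty)=0$ and allow both signs of $a$. A smooth solution is called *localized* if, for all $t\in\mathbb R$, $|u|+|u_x|+|u_t|$ is bounded by one monotone integrable function of $x$.

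Choose real numbers with $|h|>1$ and $|\epsilon|<c_1<\dots<c_k<1$, and phases $\phi_1,\dots,\phi_k$. Put $c_j=\cos\chi_j$ with $0<\chi_j<\pi/2$, and

$$D(c)=\frac{(c+\epsilon)(c+h)}{c+1}\prod_{j=1}^k\frac{c-c_j}{c+c_j},\qquad a=D(0)=(-1)^k\epsilon h,\qquad b=\sqrt{(1-\epsilon^2)(h^2-1)}.\tag{9}$$

Throughout, $z=e^\theta$, $c=\cosh\theta$ and $s=\sinh\theta$. To the points $z_0=1$ and $z_{\pm j}=e^{\pm i\chi_j}$ attach

$$\rho_0=-\frac b{D(1)},\qquad \rho_{\pm j}=e^{\pm i\phi_j}\frac{2c_j}{1-c_j}\sqrt{\frac{(c_j-\epsilon)(h-c_j)}{(c_j+\epsilon)(h+c_j)}}\ \prod_{i\ne j}\left|\frac{c_j+c_i}{c_j-c_i}\right| ,\tag{10}$$

and define

$$u=-4\,\mathrm{tr}\arctan X,\qquad X_{nl}=\frac{z_l\rho_l\,e^{c_lx+s_lt}}{z_n+z_l},\qquad -k\le n,l\le k.\tag{11}$$

**Classification.** *Formula (11) is a localized solution of (7). For $a\neq0$ and $b>0$ there are no other localized solutions.*

Time evolution is $\phi_j\to\phi_j+t\sin\chi_j$, so these solutions fill invariant $k$-tori.

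### The linear problem

Let $J=i\sigma_2$. The bulk equation is the compatibility condition of $\psi_x=U\psi$ and $\psi_t=V\psi$, where

$$U=\tfrac14u_tJ+\tfrac12(cC\sigma_3+sS\sigma_1),\qquad V=\tfrac14u_xJ+\tfrac12(sC\sigma_3+cS\sigma_1).\tag{12}$$

For $K(z)=bc-asJ+sc\,\sigma_1$, multiplication gives

$$KV(z)-V(1/z)K=-\tfrac12sc\,(u_x+2aS-2bC)\,\sigma_3.\tag{13}$$

Thus the boundary condition says that, at $x=0$, $K$ maps solutions of the $t$-equation at $z$ to solutions at $1/z$. We also have

$$K(1/z)=\mathrm{adj}\,K(z),\qquad K(-z)=-JK(z)J^{-1},\qquad \Delta\equiv\det K=(c^2-\epsilon^2)(h^2-c^2).\tag{14}$$

We use the standard properties of the Jost solution $\psi=\hat\psi\,e^{(cx+st)/2}$, defined by $\hat\psi\to e_1=(1,0)^T$ as $x\to-\infty$ [14]. The vector $\hat\psi$ is analytic for $\mathrm{Re}\,z>0$, continuous up to the imaginary axis, and real for real $z$. Its limits are
$$\hat\psi|_{z=\infty}=e^{-Ju/4}e_1,\qquad \hat\psi|_{z=0}=e^{Ju/4}e_1 .$$
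For a localized solution the Volterra estimates do not depend on $t$. Hence, on compact sets of $z\ne0$, the functions $\hat\psi(0,t,\cdot)$ are equicontinuous, bounded, and bounded away from zero, uniformly in $t$. The matrix $\Psi(z)=(\psi(z),-J\psi(-z))$ solves the linear problem and satisfies $\det\Psi=1$ and $\Psi(-z)=J\Psi(z)J^{-1}$.

### Construction of the solutions

We look for a rational $\hat\psi$, finite at infinity, whose only poles are simple ones with

$$\psi(-z)\sim\frac{z_l\rho_l}{z-z_l}\,J\psi(z_l)\qquad(z\to z_l).\tag{15}$$

On the two eigenspaces of $J$ this is a linear system for the $\hat\psi(z_l)$, with matrices $1\mp iX$. Now $X$ is the positive matrix $1/(z_n+\bar z_l)$ times a Hermitian matrix, so its eigenvalues are real. Hence $\hat\psi(\infty)$ determines $\hat\psi$, and (11) is real and smooth. It decays exponentially, uniformly in $t$.

The formula for the determinant of a rank one perturbation gives $\hat\psi(0)=e^{Ju/2}\hat\psi(\infty)$, with $u$ as in (11). We choose $\hat\psi(\infty)=e^{-Ju/4}e_1$. The coefficients in (15) are constants, so $\det\Psi$, $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are regular at $\pm z_l$. Their behaviour at $0$ and $\infty$ identifies them with $1$, $U$ and $V$. This is the usual dressing argument [14], and it shows that $u$ solves the bulk equation.

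For the boundary condition put $A(z)=sD(c)$, so that $A(1/z)=-A(z)$ and $A(z)A(-z)=-\Delta$. At $x=0$ consider the rational matrix

$$\tilde K=\Psi(1/z)\begin{pmatrix}0&A(-z)\\A(z)&0\end{pmatrix}\Psi(z)^{-1}=-A(z)J\psi(-1/z)\psi(-z)^T+A(-z)\psi(1/z)\psi(z)^TJ .$$

Let $\dot A_l$ be the real number $dA/d\theta$ at $z_l$. By (15), the residue of $\tilde K$ in $\theta$ at $z_l$ is

$$\big(\dot A_l|\rho_l|^2-\Delta(z_l)/\dot A_l\big)\,\psi(z_{-l})\psi(z_l)^TJ .$$

It vanishes, because (10) is just the statement $\dot A_l^2|\rho_l|^2=\Delta(z_l)$ together with a choice of sign for $\rho_0$. Moreover $\tilde K$ has the first two symmetries in (14), and $\tilde K\sim sc\,\sigma_1$ at infinity. It is therefore a Laurent polynomial of the form $\tilde bc-\tilde asJ+sc\,\sigma_1$.

Evaluating $\tilde K\psi(z)=-AJ\psi(-1/z)$ at $z=i$ and $z=1$ gives $\tilde a=D(0)$ and $\tilde b=-D(1)\rho_0=b$. So $\tilde K=K$ at all times, and (13) yields the boundary condition. In particular

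$$K(z)\psi(z)=-A(z)J\psi(-1/z)\qquad(x=0).\tag{16}$$

### Absence of other solutions

Let $u$ be any localized solution, with $a\ne0$ and $b>0$. These two numbers determine $0<|\epsilon|<1<|h|$. In steps 1–3 we set $x=0$.

*1. There is no radiation.* For imaginary $z$ the matrix $T=\Psi(1/z)^{-1}K\Psi(z)$ is independent of $t$, by (13). Thus
$$\hat\psi(-1/z)^TK\hat\psi(z)=e^{-st}\,T_{11}(z).$$
The left side is equicontinuous in $z$, uniformly in $t$. The right side is not, unless $T_{11}\equiv0$. Hence $T$ is off-diagonal, and (16) holds with
$$A(z)=T_{21}(z)=\det\big(\psi(1/z),K\psi(z)\big),\qquad T_{12}(z)=A(-z).$$

*2. The function $A$ is rational.* It is analytic for $\mathrm{Re}\,z>0$, odd under $z\to1/z$, and behaves as $sc$ at infinity. So $D=A/s$ is an analytic function of $c$ for $\mathrm{Re}\,c>0$, with $D\sim c$. On the imaginary axis $\det T=\Delta$ reads $|D|^2=\Delta/s^2$. Therefore $D$ equals $(c+|\epsilon|)(c+|h|)/(c+1)$ times a finite Blaschke product. Equation (16) now continues $\hat\psi(0,t,\cdot)$ to a rational function, finite at $0$ and $\infty$.

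*3. The zeros of $A$.* Let $z_*$ be a zero of order $q$, with $\mathrm{Re}\,z_*>0$. Near $z_*$, complete $\psi(1/z)$ to a holomorphic unimodular basis $(\psi(1/z),\tilde\psi)$ of solutions of the $t$-equation. Then
$$K\psi(z)=g(z)\psi(1/z)+A(z)\tilde\psi,$$
with $g$ holomorphic and independent of $t$. Divide by $Ae^{st/2}$ and use the uniform bounds on $\hat\psi$. It follows that the principal part of $e^{-st}g/A$ at $z_*$ is bounded for $t\in\mathbb R$. Since $ds/d\theta\ne0$, the function $g/A$ has at most a simple pole, and none unless $|z_*|=1$.

The same holds at $1/z_*$. Applying $K(1/z)$ to the last equation gives
$$\Delta(z)=g(z)g(1/z)+O\big((z-z_*)^q\big).$$
If $q\ge2$, both factors vanish at $z_*$ and $\Delta$ has a double zero. This is impossible by (14), so $q=1$. There are two cases.

- If $|z_*|\ne1$, then $g(z_*)=0$, so $\Delta(z_*)=0$ and $c_*=|h|$.
- If $|z_*|=1$, then $\Delta(z_*)=|g(z_*)|^2\ge0$, so $c_*\ge|\epsilon|$.

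A zero of $D$ at $|\epsilon|$ or at $|h|$ amounts to taking $\epsilon$ or $h$ negative. So $D$ has the form (9), and (16) at $z=i$ gives $D(0)=a$. At these two special zeros $g$ vanishes, and (16) produces no pole. At the remaining zeros $z_l$ of $A$ it produces (15), with

$$K\psi(z_l)=-\dot A_l\,\rho_{-l}\,\psi(z_{-l}).\tag{17}$$

Since $|g|^2=\Delta$ there and $K(1)=b$, the $\rho_l$ have the form (10).

*4. Extension to $x<0$.* The Hermitian part of $U$ has norm at most $|\mathrm{Re}\,c|/2$. Integrating from $0$ to $x<0$ therefore gives $|\hat\psi(x,t,z)|\le|\hat\psi(0,t,z)|$ for $\mathrm{Re}\,z\le0$. So $\hat\psi(x,t,\cdot)$ is rational too, and (15) persists for all $x$. Solving the linear system gives (11), which completes the classification.

## 4 Action variables

Define
$$I_j=\frac1{2\pi}\int_0^{2\pi}d\phi_j\int_{-\infty}^0u_t\,\partial_{\phi_j}u\,dx,$$
and write $\epsilon=\cos\gamma$ with $0<\gamma<\pi$.

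**Actions and energy.** *On the tori (11),*

$$I_j=\begin{cases}8(\gamma-\chi_j),&j\text{ odd},\\ 8(\pi-\gamma-\chi_j),&j\text{ even},\end{cases}\qquad H=4-4\epsilon-4h+8\sum_j\cos\chi_j .\tag{18}$$

We first find the dependence on the $\chi_j$. Let $\Omega(v,v')=\int_{-\infty}^0(v_tv'-v\,v_t')\,dx$ be the symplectic form. By (12), $\xi(z)=\psi^T\psi$ solves the linearized bulk equation. For any variation of the field, at fixed $z$,
$$\partial_x\det(\psi,\delta\psi)=\psi^TJ\,\delta U\,\psi=\tfrac14(\delta u\,\xi_t-\delta u_t\,\xi).$$
Hence, for $\mathrm{Re}\,z>0$,

$$\Omega(\delta u,\xi(z))=-4\det(\psi,\delta\psi)|_{x=0}.\tag{19}$$

Next put $\psi_l=\psi(z_l)$ and $Y=(\partial_{\rho_l}\Psi)\Psi^{-1}$. By (15),
$$Y=Y(\infty)+\frac{z_l\,\psi_l\psi_l^TJ}{z-z_l}-\frac{z_l\,J\psi_l\psi_l^T}{z+z_l},$$
so $Y(0)-Y(\infty)=-\xi(z_l)J$. On the other hand $Y(0)=-Y(\infty)=\frac14J\,\partial_{\rho_l}u$. Thus $\partial_{\rho_l}u=-2\xi(z_l)$, and

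$$\partial_{\phi_j}u=-2i\big(\rho_j\xi(z_j)-\text{c.c.}\big).\tag{20}$$

Now vary the $\chi_j$ and $\phi_j$ at fixed $\epsilon$ and $h$. From $A=\det(\psi(1/z),K\psi(z))$ and (17),
$$\delta A(z_j)=-\dot A_j\big(\rho_j\det(\psi_j,\delta\psi_j)-\text{c.c.}\big).$$
The zero of $A$ moves with $\chi_j$, so this also equals $-i\dot A_j\delta\chi_j$. With (19) and (20) we obtain

$$\Omega(\delta u,\partial_{\phi_j}u)=-8\,\delta\chi_j .\tag{21}$$

Therefore $\delta I_j=-8\,\delta\chi_j$ and $\delta H=\Omega(\delta u,u_t)=-8\sum_j\sin\chi_j\,\delta\chi_j$. The domain of the $\chi_j$ is connected. So at fixed $h$ the quantities
$$F_j^{(k)}(\gamma)=I_j+8\chi_j,\qquad G^{(k)}(\gamma)=H-8\sum_jc_j$$
depend only on $\gamma$. They are real analytic on all of $0<\gamma<\pi$, because (11) is analytic in $\epsilon$ on $(-c_1,c_1)$ and decays exponentially, and $c_1$ may be taken close to 1.

To find them, take $\epsilon>0$ and let $c_1\downarrow\epsilon$. Then $\rho_{\pm1}\to0$, so the first cycle shrinks to a point and $I_1\to0$. At the same time
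$$(c+\epsilon)\frac{c-c_1}{c+c_1}\to c-\epsilon ,$$
and the other $\rho_l$ tend to their values for the data $(-\epsilon,h;c_2,\dots,c_k)$. The boundary condition is unchanged. Hence

$$F_1^{(k)}(\gamma)=8\gamma,\qquad F_j^{(k)}(\gamma)=F_{j-1}^{(k-1)}(\pi-\gamma),\qquad G^{(k)}(\gamma)=G^{(k-1)}(\pi-\gamma)-8\epsilon .\tag{22}$$

We have derived this for $\gamma<\pi/2$, and analyticity extends it to all $\gamma$.

For $k=0$ the solution is a static kink whose boundary values are $(C,S)=(1+a,\,b)/(\epsilon+h)$. Its energy is $4-4[(1+a)C+bS]=4-4\epsilon-4h$. Induction on $k$ now gives (18).

We return to the physical parameters, $|\epsilon|=\cos\eta_{cl}$ and $|h|=\cosh\Theta_{cl}$. The tori with $\epsilon<0$ are the edges $\chi_1=\eta_{cl}$ of those with $\epsilon>0$. So for each sign of $h$ all localized solutions are labelled by their phases and by

$$\eta_{cl}\ge\chi_1>\dots>\chi_k>0,\qquad I_j=\begin{cases}8(\eta_{cl}-\chi_j),&j\text{ odd},\\8(\pi-\eta_{cl}-\chi_j),&j\text{ even}.\end{cases}\tag{23}$$

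The ground state has $k=0$ and $h>0$. Measured from it, $H$ is $8\sum_j\cos\chi_j$ for $h>0$, and larger by $8\cosh\Theta_{cl}$ for $h<0$. For $h>0$, (9) puts even $k$ in the sector $u(-\infty)=0$ and odd $k$ in the sector $2\pi$. This is the classical counterpart of the alternation $\eta\leftrightarrow\bar\eta$ of Section 2.

## 5 Semiclassical quantization

### Fluctuations

The linearized boundary condition is $\mathcal B\xi\equiv[\xi_x+(aC+bS)\xi]_{x=0}=0$. From (12),
$$\mathcal B\xi(z)=\psi^T\big[C(a+c\sigma_3)+S(b+s\sigma_1)\big]\psi .$$
The matrix $K$ satisfies
$$K^T(a+c\sigma_3)K=\Delta\,(a+c\sigma_3),\qquad K^T(b-s\sigma_1)K=\Delta\,(b+s\sigma_1).$$
Together with (16) these identities give

$$D(c)\,\mathcal B\xi(-1/z)=D(-c)\,\mathcal B\xi(z).\tag{24}$$

So $W=D(c)\xi(-1/z)-D(-c)\xi(z)$ solves the full linearized problem. It is $e^{st}$ times a function of $x$ and of the point on the torus.

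Take $c=-ip$ and $s=-i\omega$, with $\omega=\sqrt{1+p^2}$. Far from the boundary $W\propto e^{-i\omega t}(e^{ipx}+Re^{-ipx})$, where

$$R(p)=-\frac{D(ip)}{D(-ip)}=\frac{p+i}{p-i}\,\frac{p-i\epsilon}{p+i\epsilon}\,\frac{p-ih}{p+ih}\prod_j\left(\frac{p+ic_j}{p-ic_j}\right)^2.\tag{25}$$

For $k=0$ and $h>0$ this is the classical reflection factor of [12]. The product is the $\lambda\to\infty$ limit of (4), with $p=\sinh\theta$ and $\nu_j=\chi_j$.

Each zero of $D$ in $\mathrm{Re}\,c>0$ supplies two localized solutions:

- a zero $c_j$ gives $\partial_{\phi_j}u$ and $\partial_{\chi_j}u$;
- for $\epsilon<0$, (24) shows that $\xi(e^{\pm i\eta_{cl}})$ are bound modes of frequency $\sin\eta_{cl}$;
- for $h<0$, it shows that $\xi(e^{\pm\Theta_{cl}})$ are modes behaving as $e^{\pm t\sinh\Theta_{cl}}$.

*There are no other discrete modes.* To see this, let $v$ be a discrete mode with $v$, $v_x$ and $v_t$ integrable. Conservation of $\Omega$ and continuity in $p$ make it orthogonal to all the $W$. The function $f(z)=\Omega(v,\xi(z))$ is analytic and bounded for $\mathrm{Re}\,z>0$. Orthogonality says that $f/D$ is invariant under $z\to-1/z$ on the imaginary axis. So $f/D$ is rational and vanishes at $0$ and $\infty$. It is fixed by its residues in $\mathrm{Re}\,z>0$, two for each zero of $D$.

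It remains to show that $f\equiv0$ forces $v=0$. In that case, at $t=0$,
$$F(x,z)=e^{-cx}\int_{-\infty}^x(v\xi_t-v_t\xi)\,dy=-e^{-cx}\int_x^0(v\xi_t-v_t\xi)\,dy .$$
The first form is bounded in the right half plane, and the second near $0$ and $\infty$ in the left one. So $F$ is rational in $z$, with the fixed denominator $\prod_l(z+z_l)^2$. It obeys $F_x+cF=e^{-cx}(v\xi_t-v_t\xi)$. The two leading orders of this equation at $z=0$ and $z=\infty$ express $v$ and $v_t$ linearly through the coefficients of $F$. These coefficients thus satisfy a homogeneous linear system of ordinary differential equations, and they vanish at $x=0$. Hence $v=0$.

In particular, the tori with $h>0$ have only real frequencies, and those with $h<0$ have exactly one unstable mode.

### The quantization rule

For an invariant torus with normal frequencies $\omega_r$, the one-loop rule is [18, 19]

$$\frac{I_j}{\beta^2}=n_j+\frac{\mu_j}4,\qquad E=\frac{H}{\beta^2}+\frac12\sum_r\omega_r+\langle H_{\rm counter}\rangle .\tag{26}$$

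As in [18], we apply it in a large box with a cutoff on the number of modes.

The Maslov index $\mu_j$ is twice the winding number, along $\phi_j$, of the determinant of a frame. This frame consists of the vectors $\partial_{\phi_i}u$ and the periodic factors of the positive frequency modes, or of the growing mode for an unstable pair. A harmonic oscillator has $\mu=2$. The modes are normalized by their $\phi$-independent form at $x\to-\infty$, which is the choice that gives them the frequencies found above.

The indices are integers, so they do not depend on the $\chi_j$ or on $\epsilon$. This includes the point $\epsilon=0$. There the bound mode merges into the lowest box mode $W/c$, which is a regular, nonvanishing function of $c^2$.

Now take again the limit $c_1\downarrow\epsilon$. By (20), $\partial_{\phi_1}u/|\rho_1|$ becomes a real oscillation of the bound mode of the limiting $(k-1)$-torus, and this oscillator has positive action by (18). Along $\phi_1$ the rest of the frame no longer moves, so $\mu_1=2$. Along the other cycles we recover the frame of the $(k-1)$-torus, so $\mu_j^{(k)}=\mu_{j-1}^{(k-1)}$. Hence $\mu_j=2$ for all $j$.

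Since $8/\beta^2=(\lambda+1)/\pi$, inserting (23) in (26) gives

$$\chi_j=\frac{\lambda}{\lambda+1}\,\nu_j ,\tag{27}$$

with exactly the $\nu_j$ of (2). The ordering in (23) becomes $n_1\ge0$ and $\nu_1>\dots>\nu_k>0$. The other $n_j$ are then automatically non-negative. *The quantized stable tori are therefore in one-to-one correspondence with the bootstrap states (3).*

### One-loop energies

Let $h>0$. Relative to the ground state, the phase of (25) is $\delta(p)=4\sum_j\arctan(c_j/p)$. Its threshold value $2\pi k$ shows that $k$ modes have left the continuum, one for each cycle. The difference of the zero point sums is thus
$$-\frac k2-\frac1{4\pi}\int_0^\Lambda\delta(p)\,\omega'(p)\,dp .$$
Put $\ell=\int_0^\Lambda dp/\omega$. A partial integration, followed by the substitution $p/\omega=y$, gives for large $\Lambda$

$$\int_0^\Lambda\arctan\Big(\frac{\cos\chi}p\Big)\,\omega'\,dp=(1+\ell)\cos\chi-\frac\pi2+\chi\sin\chi .\tag{28}$$

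So the zero point contribution is $-\frac1\pi\sum_j\big[(1+\ell)\cos\chi_j+\chi_j\sin\chi_j\big]$.

Normal ordering multiplies $m^2$ by $1+\beta^2\ell/4\pi$ and $M_0$ by $1+\beta^2\ell/8\pi$ [12]. Thus $m$ and $M_0$ are rescaled by the same factor, and by dimensional analysis so is the classical energy at fixed actions. The counterterms therefore contribute $\frac\ell\pi\sum_j\cos\chi_j$, which cancels the divergence. We are left with

$$E-E_0=\sum_{j=1}^k\left[\Big(\frac8{\beta^2}-\frac1\pi\Big)\cos\chi_j-\frac{\chi_j\sin\chi_j}\pi\right].\tag{29}$$

The one-loop soliton mass is $M=8/\beta^2-1/\pi=\lambda/\pi$ [18], and (27) says that $\nu_j=\chi_j+\chi_j/\lambda$. Hence (29) is

$$E-E_0=M\sum_j\cos\nu_j+O(\beta^2).$$

This is (3), for every $k$. For $k=1$ and $n_1=0$, formula (29) reduces to the energy difference computed in [12].

## 6 Resonances on the excited boundaries

The decay of the tori with $h<0$ can be followed exactly. Add to (11) one more point $z_*=e^{\Theta_{cl}}$, with any real $\rho_*\ne0$. This gives $\tilde K$ at most simple new poles at $\pm z_*^{\pm1}$, and these are cancelled because $A(z_*^{\pm1})=0$. The argument of Section 3 is otherwise unchanged, so we again have a solution of (7).

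Its asymptotics follow from Cauchy's expansion
$$\det(1+iX)=\sum_{\mathcal S}\ \prod_{l\in\mathcal S}\frac i2\rho_l\,e^{c_lx+s_lt}\prod_{l<n\in\mathcal S}\Big(\frac{z_l-z_n}{z_l+z_n}\Big)^2,$$
where $\mathcal S$ runs over the subsets of the points. As $t\to-\infty$ the solution approaches the unstable torus. As $t\to+\infty$ a soliton or an antisoliton, according to the sign of $\rho_*$, leaves with velocity $-\tanh\Theta_{cl}$.

Near the boundary the field then shifts by $\pm2\pi$, and each $\rho_l$ is multiplied by $\big(\frac{z_l-z_*}{z_l+z_*}\big)^2$. This factor has modulus $(|h|-c_l)/(|h|+c_l)$. In (10) it replaces $h$ by $-h$, shifts the phases and reverses the sign of $\rho_0$. *So every unstable torus can decay into the stable torus with the same actions, by emitting one soliton or antisoliton of rapidity $\Theta_{cl}$.* This extends the decaying solution of [13] to $\alpha\ne0$ and to all $k$.

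The actions (23) do not depend on $h$, and the argument for $\mu_j=2$ holds for both of its signs. So the unstable tori carry the same labels $n_j$ as the stable ones.

In (25), the change $h\to-h$ acts like one more factor of the product, with $\chi=i\Theta_{cl}$. Formula (28) remains valid there by analytic continuation, so (29) acquires one more term with this value of $\chi$. The unstable mode is an inverted oscillator, whose outgoing states contribute $-i(N+\frac12)\sinh\Theta_{cl}$ [20]. Above each state $|n_1,\dots,n_k\rangle$ we thus find the resonances

$$E-E_{|n_1,\dots,n_k\rangle}=M\cosh\Theta_{cl}+\frac{\Theta_{cl}\sinh\Theta_{cl}}{\pi}-i\Big(N+\frac12\Big)\sinh\Theta_{cl}.\tag{30}$$

The poles (5) lie at $\theta_N=\Theta_{cl}+\big[\Theta_{cl}-i\pi(N+\frac12)\big]/\lambda$. Expanding at fixed $N$ shows that (30) equals $M\cosh\theta_N+O(\beta^2)$.

The comparison in [13] concerns the leading real and imaginary parts for $k=0$, $N=0$, $\eta_{cl}=0$. Formula (30) accounts for the whole tower on every boundary state, including the one-loop shift of its position.

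## 7 Conclusions

We classified the localized solutions of the boundary sine-Gordon model and computed their actions and fluctuation spectra exactly. The interlacing rule of the bootstrap turned out to be the ordering of the classical frequencies, combined with the alternation of the actions in (23). One-loop quantization of the stable tori gives every bootstrap state and no other, without any use of Coleman–Thun diagrams. The unstable tori give the resonances (5).

The two sets of labels coincide at every coupling. The expansion of the energies, however, is meant for $\beta\to0$ at fixed, distinct $\chi_j$. Agreement at higher loops, and a uniform treatment of nearly coinciding $\chi_j$, remain open. The edges of the parameter domain, where $\Delta$ has double zeros, need a separate classification. It would also be interesting to apply the recursion (22) to the supersymmetric model.

## References

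[1] E. K. Sklyanin, Funct. Anal. Appl. 21 (1987) 164.

[2] S. Ghoshal and A. B. Zamolodchikov, Int. J. Mod. Phys. A9 (1994) 3841.

[3] S. Ghoshal, hep-th/9310188.

[4] S. Skorik and H. Saleur, hep-th/9502011.

[5] P. Mattsson and P. Dorey, hep-th/0008071.

[6] Z. Bajnok, L. Palla and G. Takács, hep-th/0106069.

[7] Z. Bajnok, L. Palla, G. Takács and G. Zs. Tóth, hep-th/0106070.

[8] Z. Bajnok, L. Palla and G. Takács, hep-th/0108157.

[9] C. Ahn, Z. Bajnok, L. Palla and F. Ravanini, arXiv:0711.4101.

[10] H. Saleur, S. Skorik and N. P. Warner, hep-th/9408004.

[11] E. Corrigan and G. W. Delius, hep-th/9909145; E. Corrigan and A. Taormina, hep-th/0008237.

[12] M. Kormos and L. Palla, hep-th/0201230.

[13] Z. Bajnok, L. Palla and G. Takács, *Boundary sine-Gordon model*, hep-th/0211132.

[14] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.

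[15] V. O. Tarasov, Inverse Problems 7 (1991) 435; A. MacIntyre, J. Phys. A28 (1995) 1089.

[16] D. J. Kaup, J. Math. Phys. 25 (1984) 2467.

[17] C. Zhang, arXiv:1809.00432 and arXiv:2106.02336; B. Xia, arXiv:2407.06916.

[18] R. F. Dashen, B. Hasslacher and A. Neveu, Phys. Rev. D11 (1975) 3424.

[19] A. Voros, Ann. Inst. H. Poincaré A24 (1976) 31; V. P. Maslov, *The Complex WKB Method for Nonlinear Equations I*, Birkhäuser, 1994.

[20] C. Gérard and J. Sjöstrand, Commun. Math. Phys. 108 (1987) 391.
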